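\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=0.8in, left=0.8in, right=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PD}{P^*_{DP}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The dual DP color function is eventually a polynomial on each parity class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual DP color function $\PD(G,m)$ is the largest number of colorings that a full $m$-fold cover of a graph $G$ can have. Mudrock and Sharbel asked whether, for every complete graph and every even $m$, this maximum is attained by the signed graph with all edges negative. They also asked whether $\PD(K_n,m)$ fails to be eventually polynomial for every $n\ge 4$. This paper answers both questions in the affirmative. It further shows that for every graph and all large $m$, the function is given by one polynomial for even $m$ and one for odd $m$, and it characterizes by forbidden subgraphs the graphs for which the two polynomials coincide.
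\end{abstract}

\textbf{Keywords}: DP-coloring; dual DP color function; $S_m$-signed graphs; balanced chromatic polynomial; odd-$K_4$

\section{Introduction}

Birkhoff \cite{Birkhoff} introduced in 1912 the chromatic polynomial $P(G,m)$, which counts the proper $m$-colorings of a graph $G$. For each generalization of coloring, one may ask which instances have the fewest or the most colorings, and whether the extreme value is still a polynomial in $m$. For list coloring, Donner \cite{Donner} proved that the minimum is $P(G,m)$ when $m$ is large, and Dong and Zhang \cite{DZ} showed that $m\ge |E(G)|-1$ suffices.

The situation is different for DP-coloring, which is due to Dvo\v{r}\'{a}k and Postle \cite{DP}. All graphs below are finite and simple, and $[m]=\{1,\ldots,m\}$.

\begin{definition}
A {\em full $m$-fold cover} $(L,M)$ of a graph $G$ consists of pairwise disjoint $m$-sets $L(v)$, $v\in V(G)$, and a perfect matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. A {\em coloring} of the cover selects one element from each $L(v)$ so that no two selected elements are matched. The smallest and the largest number of colorings of such a cover are denoted by $P_{DP}(G,m)$ and $\PD(G,m)$, respectively.
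\end{definition}

The {\em DP color function} $P_{DP}$ was introduced by Kaul and Mudrock \cite{KM}, who asked whether it is {\em eventually polynomial}, that is, equal to a fixed polynomial for all large $m$. The {\em dual DP color function} $\PD$ was introduced by Mudrock \cite{Mudrock}. It appears in a deletion--contraction bound for $P_{DP}$, and it satisfies $P_{DP}(G,m)\le P(G,m)\le \PD(G,m)$. The present paper is concerned with $\PD$ only. Mudrock and Sharbel discovered that it need not be eventually polynomial.

\begin{theorem}[\cite{MS}]\label{thm-MS}
For $m\ge 2$, the value of $\PD(K_4,m)$ is $m^4-6m^3+15m^2-13m$ if $m$ is even, and is smaller than this by $3$ if $m$ is odd.
\end{theorem}

They observed that the even case is related to signed graphs. For $A\subseteq E(G)$, let $c(A)$ be the number of components of $(V(G),A)$, and put
$$Q(G,x)=\sum_{\substack{A\subseteq E(G)\\ (V(G),A)\text{ bipartite}}}(-1)^{|A|}x^{c(A)}.$$
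This is the balanced chromatic polynomial of Zaslavsky \cite{Zaslavsky} for $G$ with all edges negative. For $m=2l$, it counts the maps $\phi\colon V(G)\to\{\pm1,\ldots,\pm l\}$ with $\phi(u)\neq-\phi(v)$ for every edge $uv$. In particular,
$$Q(K_n,x)=\sum_{k=1}^{n}S(n,k)\,x(x-2)\cdots(x-2k+2),$$
where $S(n,k)$ is a Stirling number of the second kind. We set $Q(K_0,x)=1$.

\begin{problem}[\cite{MS}]\label{prob}
\mbox{}
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Is $\PD(K_n,m)=Q(K_n,m)$ for every $n$ and every even $m$?
\item Does $\PD(K_n,m)$ fail to be eventually polynomial for every $n\ge4$?
\end{enumerate}
\end{problem}

For $n\ge5$, the closest earlier result we know of is the estimate $\PD(K_n,m)=Q(K_n,m)+O(m^{n-4})$ for even $m\to\infty$, also proved in \cite{MS}. Our first theorem settles both parts of Problem \ref{prob}.

\begin{theorem}\label{thm-complete}
\mbox{}
\begin{enumerate}[(1)]
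\setlength{\itemsep}{0pt}
\item For every $n\ge1$ and every even $m\ge2$, $\PD(K_n,m)=Q(K_n,m)$.
\item For every $n\ge4$ and all sufficiently large odd $m$,
\begin{align*}
\PD(K_n,m)&=Q(K_n,m-3)+3\sum_{j=1}^{n}j\binom nj Q(K_{n-j},m-3)\\
&=Q(K_n,m)-3\binom n4m^{n-4}+O(m^{n-5}).
\end{align*}
\end{enumerate}
Consequently, $\PD(K_n,m)$ is not eventually polynomial for any $n\ge4$.
\end{theorem}

We then treat arbitrary graphs. It turns out that parity is the only reason for which $\PD$ can fail to be eventually polynomial.

\begin{theorem}\label{thm-general}
For every graph $G$ there is a polynomial $R(G,x)$ such that, for all sufficiently large $m$,
$$\PD(G,m)=\begin{cases}Q(G,m),&\text{if $m$ is even;}\\ R(G,m),&\text{if $m$ is odd.}\end{cases}$$
\end{theorem}

\begin{definition}\label{def-odd}
An {\em odd-$K_4$} is a subdivision of $K_4$ in which each of the four triangles has become an odd cycle. An {\em odd-$K_3^2$} consists of three odd cycles $C_1,C_2,C_3$, with distinct vertices $s_i,t_i$ on $C_i$, and three paths $P_1,P_2,P_3$ of length possibly zero, where $P_i$ joins $t_i$ to $s_{i+1}$ (indices modulo $3$). Apart from the ends of the paths, these six pieces are disjoint.
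\end{definition}

\begin{theorem}\label{thm-char}
The function $\PD(G,m)$ is eventually polynomial if and only if $G$ has no subgraph that is an odd-$K_4$ or an odd-$K_3^2$.
\end{theorem}

Our terminology follows the work of Jin, Kang and Zhu \cite{JKZ} on DP-3-coloring of planar graphs. They regard a cover as a graph whose edges are signed by permutations (see also \cite{JWZ}), normalize it by switching, and separate positive triangles from negative ones. They exploit the fact that a negative triangle is less restrictive than a positive one, and they pass this advantage along a chain of triangles by recording only how many colors remain available \cite[Lemmas 3.6 and 3.7]{JKZ}. A similar contrast appears in our count. Odd cycles should be as negative as possible, even cycles should be positive, and each deviation costs colorings. For complete graphs, recording only the numbers of available colors gives an exact bound, by a rearrangement argument. For other graphs we use inclusion--exclusion over edge sets, as in \cite{DY,KM,MS,MT}. The parity obstruction in $K_4$ is from \cite{MS}, and Theorem \ref{thm-char} relies on an orientation theorem of Gerards \cite{Gerards}.

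Except in Theorem \ref{thm-complete}(1), our formulas are proved only for large $m$. We do not know whether $\PD(G,m)=Q(G,m)$ holds for every graph and every even $m$.

\section{$S_m$-signed graphs and defects}

An {\em $S_m$-signature} $\sigma$ of $G$ assigns a permutation $\sigma_{(u,v)}$ of $[m]$ to each ordered pair of adjacent vertices, with $\sigma_{(v,u)}=\sigma_{(u,v)}^{-1}$. A {\em coloring} of the {\em $S_m$-signed graph} $(G,\sigma)$ is a map $\phi\colon V(G)\to[m]$ with $\phi(v)\ne\sigma_{(u,v)}(\phi(u))$ for every edge $uv$. Let $N(G,\sigma)$ be the number of colorings. Numbering the elements of each $L(v)$ turns a full $m$-fold cover into a signature, so
$$\PD(G,m)=\max_\sigma N(G,\sigma).$$
A signature attaining this maximum is {\em optimal}.

To {\em switch} at $v$ by $\pi\in S_m$ is to rename the colors of $v$ by $\pi$. This replaces $\sigma_{(u,v)}$ with $\pi\sigma_{(u,v)}$ for each neighbor $u$, and preserves $N(G,\sigma)$. An edge with the identity permutation is {\em straight}. The {\em sign} of a walk $v_0v_1\ldots v_k$ is $\sigma_{(v_{k-1},v_k)}\cdots\sigma_{(v_0,v_1)}$. The sign of a cycle is determined up to conjugation and inversion. A cycle is {\em positive} if its sign is the identity, and {\em negative} otherwise.

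\begin{remark}\label{rem-switch}
By switching, we can make all edges of any one forest straight, or all edges of any one positive cycle.
\end{remark}

We need to measure how negative a cycle is. Let $\mathcal K$ be the set of nonempty connected subgraphs of $G$, and let $v(K)$ and $e(K)$ be the numbers of vertices and edges of $K\in\mathcal K$. A {\em lift} of $K$ is a map $\phi\colon V(K)\to[m]$ with $\phi(v)=\sigma_{(u,v)}(\phi(u))$ for every edge $uv$ of $K$. Let $\lambda_\sigma(K)$ be the number of lifts. A lift is determined by its value at one vertex, so $0\le\lambda_\sigma(K)\le m$. A tree has $m$ lifts, and the lifts of a cycle correspond to the fixed points of its sign.

\begin{definition}
The {\em defect} of $K\in\mathcal K$ is
$$\delta_\sigma(K)=\begin{cases}m-\lambda_\sigma(K),&\text{if $K$ is bipartite;}\\ \lambda_\sigma(K),&\text{otherwise.}\end{cases}$$
We call $\delta_\sigma$ the {\em defect vector} of $\sigma$. The signature $\sigma$ is {\em ideal} if every cycle has defect $0$, that is, every even cycle is positive and the sign of every odd cycle has no fixed point.
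\end{definition}

Switching does not change defects. For even $m$, let $\iota$ be the permutation $x\mapsto m+1-x$, which is an involution without fixed points. We also write $\iota$ for the signature that puts this permutation on every edge. It is ideal, and $N(G,\iota)=Q(G,m)$.

\begin{remark}\label{rem-pad}
Extend every permutation of an $S_m$-signature to $[m+2]$ by letting it interchange $m+1$ and $m+2$. A bipartite $K\in\mathcal K$ gains two lifts, and any other $K$ gains none. Hence the defect vector of an $S_m$-signature is also the defect vector of an $S_{m+2k}$-signature, for every $k\ge0$.
\end{remark}

The even cases of Theorems \ref{thm-complete} and \ref{thm-general} will follow from two stronger statements. For $a=(a_1,\ldots,a_n)\in\{0,\ldots,m\}^n$, let $F(a)$ be the number of tuples $(y_1,\ldots,y_n)\in[a_1]\times\cdots\times[a_n]$ that are {\em valid}, meaning that $y_i\ne\iota(y_j)$ whenever $i\ne j$. Here $[0]=\emptyset$. The function $F$ is symmetric in its arguments.

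\begin{theorem}\label{thm-lists}
Let $m$ be even, let $\sigma$ be an $S_m$-signature of the complete graph on $[n]$, and let $A_1,\ldots,A_n\subseteq[m]$. Then at most $F(|A_1|,\ldots,|A_n|)$ colorings $\phi$ of $(K_n,\sigma)$ satisfy $\phi(i)\in A_i$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm-ideal}
For every graph $G$ there is a constant $c$ with the following property. If $m>c$ and $\sigma$ is an $S_m$-signature of $G$, then $N(G,\sigma)\le Q(G,m)$, with equality if and only if $\sigma$ is ideal.
\end{theorem}

\section{The proofs of Theorems \ref{thm-complete}, \ref{thm-general} and \ref{thm-char}}

\subsection{Complete graphs with an even number of colors}

Taking $A_i=[m]$ in Theorem \ref{thm-lists} gives $N(K_n,\sigma)\le F(m,\ldots,m)=N(K_n,\iota)=Q(K_n,m)$, which is Theorem \ref{thm-complete}(1). It remains to prove Theorem \ref{thm-lists}.

We use induction on $n$; the case $n=1$ is clear. Let $n\ge2$, put $a_i=|A_i|$, and number the vertices so that $a_1\le a_j$ for all $j$. For $J\subseteq\{2,\ldots,n\}$, write $F_J=F(b_2,\ldots,b_n)$, where $b_j=a_j-1$ for $j\in J$ and $b_j=a_j$ otherwise. This notation is used only when $a_j\ge1$ for all $j\in J$. Define
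\begin{align*}
J(x)&=\{j\ge2\colon\sigma_{(1,j)}(x)\in A_j\}&&\text{for }x\in A_1,\\
J_0(x)&=\{j\ge2\colon\iota(x)\le a_j\}&&\text{for }x\in[a_1].
\end{align*}
Giving color $x$ to vertex $1$ removes one available color from each vertex of $J(x)$, and none from the other vertices. By induction, the number of colorings to be bounded is at most $\sum_{x\in A_1}F_{J(x)}$. The next two claims complete the proof.

\begin{claim}
$\sum_{x\in A_1}F_{J(x)}\le\sum_{x\in[a_1]}F_{J_0(x)}$.
\end{claim}

\begin{proof}
Let $Y$ be the set of valid tuples $y=(y_2,\ldots,y_n)\in[a_2]\times\cdots\times[a_n]$, and put $T(y)=\{j\colon y_j=a_j\}$. Then $F_J$ is the number of $y\in Y$ with $J\cap T(y)=\emptyset$. Since $|A_1|=a_1$, it suffices to show that for every $T\subseteq\{2,\ldots,n\}$,
\begin{equation}\label{eq-hit}
|\{x\in A_1\colon J(x)\cap T\ne\emptyset\}|\ \ge\ |\{x\in[a_1]\colon J_0(x)\cap T\ne\emptyset\}|.
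\end{equation}
We may assume $T\ne\emptyset$. Put $h_j=\max\{0,a_1+a_j-m\}$. The number of $x\in A_1$ with $j\in J(x)$ is $|\sigma_{(1,j)}(A_1)\cap A_j|\ge h_j$. So the left side of \eqref{eq-hit} is at least $\max_{j\in T}h_j$.

On the other hand, $j\in J_0(x)$ means that $x\ge m+1-a_j$, which holds exactly for the $h_j$ largest elements of $[a_1]$. These sets are nested, so the right side of \eqref{eq-hit} equals $\max_{j\in T}h_j$.
\end{proof}

\begin{claim}
$\sum_{x\in[a_1]}F_{J_0(x)}=F(a_1,\ldots,a_n)$.
\end{claim}

\begin{proof}
Fix $x\in[a_1]$ and let $z=\iota(x)$. As $m$ is even, $z\ne x$. The tuples counted by $F(a_1,\ldots,a_n)$ that have $y_1=x$ correspond to the valid tuples in $\prod_{j\ge2}([a_j]\setminus\{z\})$. We show that there are exactly $F_{J_0(x)}$ of them.

Let $\pi$ be the permutation of $[m]$ with $\pi(x)=1$ and $\pi(z)=m$ that maps $X=[m]\setminus\{x,z\}$ increasingly onto $\{2,\ldots,m-1\}$. On each of these two sets, $\iota$ is the order-reversing bijection. Hence $\pi$ commutes with $\iota$, and applying $\pi$ to all coordinates preserves validity.

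For each $j\ge2$ we have $x\le a_1\le a_j$. So $[a_j]\setminus\{z\}$ consists of $x$ and an initial segment of $X$, and its image under $\pi$ is an initial segment of $[m]$. This image is $[a_j-1]$ if $j\in J_0(x)$, and is $[a_j]$ otherwise. Thus the count is $F_{J_0(x)}$, and summing over $x$ proves the claim.
\end{proof}

\subsection{The cost of a defect}

From now on $G$ is a fixed graph with $n$ vertices and edge set $E$. Implied constants depend only on $G$. We first show that the defects of cycles control all other defects.

\begin{lemma}\label{lem-dom}
If $K\in\mathcal K$ is not a cycle, then $\delta_\sigma(K)\le\sum_C\delta_\sigma(C)$, where $C$ ranges over the cycles of $K$ with $v(C)<v(K)$.
\end{lemma}

\begin{proof}
Assume first that $K$ is not bipartite, and let $C$ be a shortest odd cycle of $K$. It has no chord in $K$, and $K\ne C$, so $v(C)<v(K)$. Distinct lifts of $K$ restrict to distinct lifts of $C$. Hence $\delta_\sigma(K)\le\delta_\sigma(C)$.

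Now let $K$ be bipartite. If $K$ is a tree, its defect is $0$. Otherwise $K$ has a vertex of degree at least $3$, and so it has a spanning tree $T$ that is not a path. For each edge $e\in E(K)\setminus E(T)$, the fundamental cycle $C_e$ is even and misses a vertex of $K$. Exactly $\delta_\sigma(C_e)$ of the $m$ lifts of $T$ violate the lifting condition on $e$. A lift of $T$ that violates none of these conditions is a lift of $K$. Therefore $\delta_\sigma(K)\le\sum_e\delta_\sigma(C_e)$.
\end{proof}

For $A\subseteq E$, let $\mathcal K(A)$ be the set of components of $(V(G),A)$. Inclusion--exclusion over the set of edges on which the coloring condition fails gives
\begin{equation}\label{eq-IE}
N(G,\sigma)=\sum_{A\subseteq E}(-1)^{|A|}\prod_{K\in\mathcal K(A)}\lambda_\sigma(K).
\end{equation}
For a vector $\delta\in\mathbb Z^{\mathcal K}$, let $N_\delta(x)$ be the polynomial obtained from the right side of \eqref{eq-IE} by replacing $\lambda_\sigma(K)$ with $x-\delta(K)$ if $K$ is bipartite, and with $\delta(K)$ otherwise. Then
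$$N(G,\sigma)=N_{\delta_\sigma}(m)\qquad\text{and}\qquad N_0(x)=Q(G,x).$$

\begin{lemma}\label{lem-compare}
Let $\delta,\delta'\in\{0,\ldots,m\}^{\mathcal K}$ vanish on all one-vertex subgraphs. Then
$$N_\delta(m)-N_{\delta'}(m)=\sum_{K\in\mathcal K}(s_K+\theta_K)\,\bigl(\delta(K)-\delta'(K)\bigr)\,m^{n-v(K)},$$
where $|\theta_K|\le2^{|E|}/m$, $s_K\in\{1,-1\}$, and $s_K=-1$ whenever $K$ is a cycle.
\end{lemma}

\begin{proof}
Let $p_K$ and $q_K$ be the factors belonging to $K$ in $N_\delta(m)$ and $N_{\delta'}(m)$. They lie between $0$ and $m$, and both equal $m$ if $K$ is a single vertex. For each $A\subseteq E$ with components $K_1,\ldots,K_r$, write
$$\prod_ip_{K_i}-\prod_iq_{K_i}=\sum_i(p_{K_i}-q_{K_i})\prod_{j<i}p_{K_j}\prod_{j>i}q_{K_j}.$$
Fix $K$ with at least one edge, and collect the terms that contain $p_K-q_K$. For $A=E(K)$, all other components are single vertices, so the coefficient is $(-1)^{e(K)}m^{n-v(K)}$. Any other $A$ with $K\in\mathcal K(A)$ has at most $n-v(K)-1$ further components, so its coefficient has absolute value at most $m^{n-v(K)-1}$.

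Finally, $p_K-q_K$ equals $-(\delta(K)-\delta'(K))$ if $K$ is bipartite, and $\delta(K)-\delta'(K)$ otherwise. So $s_K=(-1)^{e(K)+1}$ in the first case and $s_K=(-1)^{e(K)}$ in the second. For a cycle of either parity, this is $-1$.
\end{proof}

Define the {\em weight} of $\sigma$ by
$$W(\sigma)=\sum_{C\text{ a cycle of }G}\delta_\sigma(C)\,m^{n-v(C)}.$$

\begin{lemma}\label{lem-loss}
There is a constant $c=c(G)$ such that every $S_m$-signature $\sigma$ of $G$ satisfies
$$\Bigl(1-\frac cm\Bigr)W(\sigma)\le Q(G,m)-N(G,\sigma)\le\Bigl(1+\frac cm\Bigr)W(\sigma).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-compare} with $\delta=\delta_\sigma$ and $\delta'=0$. The cycles contribute $-W(\sigma)$, with an error of at most $2^{|E|}W(\sigma)/m$. If $K$ is not a cycle, then $\delta_\sigma(K)m^{n-v(K)}\le W(\sigma)/m$ by Lemma \ref{lem-dom}. Thus $c=2^{|E|}+(1+2^{|E|})|\mathcal K|$ works.
\end{proof}

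Since $W(\sigma)\ge0$, with equality exactly when $\sigma$ is ideal, Theorem \ref{thm-ideal} follows. As $\iota$ is ideal, this also proves Theorem \ref{thm-general} for even $m$.

\subsection{An odd number of colors}

For odd $m$ there may be no ideal signature. The next lemma shows that an optimal signature is nevertheless close to ideal.

\begin{lemma}\label{lem-bounded}
There is a constant $B=B(G)$ such that $\delta_\sigma(K)\le B$ for every odd $m$, every optimal $S_m$-signature $\sigma$, and every $K\in\mathcal K$.
\end{lemma}

\begin{proof}
Suppose not. Then there are odd integers $m_i$ and optimal $S_{m_i}$-signatures $\sigma_i$ whose defect vectors $\delta_i$ are unbounded. By passing to a subsequence, we may assume that $m_1<m_2<\cdots$, and that for each $K$ the sequence $\delta_i(K)$ is either constant or tends to infinity. Let $\mathcal U\ne\emptyset$ be the set of those $K$ for which it tends to infinity.

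Let $K\in\mathcal U$ be a subgraph other than a cycle. By Lemma \ref{lem-dom}, $K$ contains a cycle $C\in\mathcal U$ with $v(C)<v(K)$. The cycles outside $\mathcal U$ contribute only a constant to the bound in that lemma. So for large $i$, the defect $\delta_i(K)$ is at most twice the sum of $\delta_i(C)$ over these cycles $C\in\mathcal U$. In particular, $\mathcal U$ contains a cycle. Put
$$W_i=\sum_{C\in\mathcal U,\ C\text{ a cycle}}\delta_i(C)\,m_i^{n-v(C)}.$$
For large $i$ we have $W_i>0$, and $\delta_i(K)m_i^{n-v(K)}\le2W_i/m_i$ for each $K\in\mathcal U$ that is not a cycle.

By Remark \ref{rem-pad}, there is an $S_{m_i}$-signature $\sigma_i'$ with defect vector $\delta_1$. The difference $\delta_i(K)-\delta_1(K)$ is zero for $K\notin\mathcal U$, and is $(1+o(1))\delta_i(K)$ for $K\in\mathcal U$. Lemma \ref{lem-compare} now gives
$$N(G,\sigma_i)-N(G,\sigma_i')=-(1+o(1))W_i+O(W_i/m_i).$$
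This is negative for large $i$, contrary to the optimality of $\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Only the odd case remains. Let $\mathcal D$ be the set of defect vectors of optimal $S_m$-signatures, taken over all odd $m$. By Lemma \ref{lem-bounded}, $\mathcal D$ is finite. By Remark \ref{rem-pad}, once the odd integer $m$ is large enough, every member of $\mathcal D$ is the defect vector of some $S_m$-signature. For such $m$,
$$\PD(G,m)=\max_{\delta\in\mathcal D}N_\delta(m).$$
Among finitely many polynomials, one is the largest for all large arguments. We take it as $R(G,x)$.
\end{proof}

To decide when $R=Q$, we must know which graphs have an ideal signature with an odd number of colors.

\begin{lemma}\label{lem-obstruction}
If $G$ contains an odd-$K_4$ or an odd-$K_3^2$ and has an ideal $S_m$-signature, then $m$ is even.
\end{lemma}

\begin{proof}
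In each case we find a permutation $g\in S_m$ with $g^2=\id$ and no fixed point.

(1) Suppose that $G$ contains an odd-$K_4$ with branch vertices $1,2,3,4$. We name its cycles by their sequences of branch vertices. Each of the cycles $1234$, $1342$ and $1324$ is the symmetric difference of two odd cycles, so it is even, and hence positive. By Remark \ref{rem-switch}, we may assume that the cycle $1234$ is straight. Let $g$ be the sign of the subdivided edge from $1$ to $3$, and $h$ that of the subdivided edge from $2$ to $4$. The cycle $1342$ gives $h^{-1}g=\id$, and the cycle $1324$ gives $hg=\id$. Hence $g^2=\id$. The odd cycle $132$ has sign $g$, so $g$ has no fixed point.

(2) Suppose that $G$ contains an odd-$K_3^2$, labelled as in Definition \ref{def-odd}. Each $C_i$ consists of two paths $X_i$ and $Y_i$ from $s_i$ to $t_i$, whose lengths have opposite parities. Name them so that the cycle $Z$ formed by $X_1,P_1,X_2,P_2,X_3,P_3$ is even. Then $Z$ is positive, and we may assume that it is straight. Let $g_i$ be the sign of $Y_i$. Replacing $X_i$ with $Y_i$ in $Z$ for exactly two values of $i$ gives another even cycle. Therefore
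$$g_2g_1=g_3g_1=g_3g_2=\id.$$
So $g_2=g_3=g_1^{-1}$ and $g_1^2=\id$. The odd cycle $C_1$ has sign $g_1$, so $g_1$ has no fixed point.
\end{proof}

For the converse we use the following result.

\begin{theorem}[Gerards \cite{Gerards}]\label{thm-Gerards}
If a graph contains neither an odd-$K_4$ nor an odd-$K_3^2$, then its edges can be oriented so that, along every cycle, the numbers of forward and backward edges differ by at most $1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-char}]
Assume that $\PD(G,m)$ is eventually polynomial. By Theorem \ref{thm-general}, the polynomial agrees with $Q(G,m)$ for all large even $m$, so it is $Q(G,x)$. By Theorem \ref{thm-ideal}, $G$ has an ideal $S_m$-signature for every large odd $m$. By Lemma \ref{lem-obstruction}, $G$ contains neither of the two subgraphs.

Conversely, assume that $G$ contains neither of them, and orient $G$ as in Theorem \ref{thm-Gerards}. For $m\ge2$, let $\pi$ be the cyclic permutation $(1\,2\,\ldots\,m)$, and put $\sigma_{(u,v)}=\pi$ for every arc $(u,v)$. Every even cycle has sign $\id$, and every odd cycle has sign $\pi$ or $\pi^{-1}$. Thus $\sigma$ is ideal, and Theorem \ref{thm-ideal} gives $\PD(G,m)=Q(G,m)$ for all large $m$.
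\end{proof}

\subsection{Complete graphs with an odd number of colors}

It remains to prove Theorem \ref{thm-complete}(2). Let $n\ge4$, and let $m\ge3$ be odd. Call a permutation of $[m]$ {\em special} if it has one cycle of length $3$ and all its other cycles have length $2$. Fix the special permutation $\pi_m=(1\,2\,3)(4\,5)\cdots(m-1\ \,m)$. Let $\tau$ be the signature of the complete graph on $[n]$ with $\tau_{(i,j)}=\pi_m$ whenever $i<j$.

\begin{claim}\label{claim-tau}
We have
\begin{align*}
N(K_n,\tau)&=Q(K_n,m-3)+3\sum_{j=1}^{n}j\binom njQ(K_{n-j},m-3)\\
&=Q(K_n,m)-3\binom n4m^{n-4}+O(m^{n-5}).
\end{align*}
\end{claim}

\begin{proof}
Classify the colorings by the set of vertices that receive a color in $\{1,2,3\}$, and suppose that this set has size $j$. The edges leaving it impose no condition. The other vertices can be colored in $Q(K_{n-j},m-3)$ ways. If $j\ge1$, the colors on the set form a sequence $x_1,\ldots,x_j\in\mathbb Z_3$ with $x_t\ne x_s+1$ whenever $s<t$. Such a sequence begins with a nonempty run of some value $x$, and all its remaining terms equal $x-1$. There are $3j$ such sequences, which proves the first equality.

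By Remark \ref{rem-pad}, $\tau$ has the same defects as in the case $m=3$, so all of them are at most $3$. Every triangle has sign $\pi_m^{\pm1}$, and hence defect $0$. For $i<j<k<l$, the cycle $ijkl$ has sign $\pi_m^2$ and defect $3$, while the cycles $ijlk$ and $ikjl$ are positive. Therefore $W(\tau)=3\binom n4m^{n-4}+O(m^{n-5})$, and Lemma \ref{lem-loss} gives the second equality.
\end{proof}

The inequality in the next claim is due to Mudrock and Sharbel \cite{MS}. We include a proof because we need the case of equality.

\begin{claim}\label{claim-K4}
Let $\sigma$ be an $S_m$-signature of the complete graph on $\{r,i,j,k\}$ in which all triangles have defect $0$. Then the defects of the three $4$-cycles add up to at least $3$. If the sum is $3$ and the edges at $r$ are straight, then there is a special permutation $\pi$ such that $\sigma_{(i,j)},\sigma_{(j,k)},\sigma_{(k,i)}$ belong to $\{\pi,\pi^{-1}\}$ and are not all equal.
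\end{claim}

\begin{proof}
By Remark \ref{rem-switch}, assume that the edges at $r$ are straight. Put $\alpha=\sigma_{(i,j)}$, $\beta=\sigma_{(j,k)}$ and $\gamma=\sigma_{(k,i)}$. These are signs of triangles, so they have no fixed points. The three $4$-cycles have signs $\beta\alpha$, $\gamma\beta$ and $\alpha\gamma$.

A negative even cycle has defect at least $2$. So if two of the $4$-cycles are negative, the sum is at least $4$. Otherwise, by symmetry, $\beta\alpha=\gamma\beta=\id$. Then $\alpha=\gamma=\beta^{-1}$, and the sum is the number of points moved by $\alpha^2$. These are the points lying on cycles of $\alpha$ of length at least $3$. Since $m$ is odd and $\alpha$ has no fixed point, there are at least three such points, and there are exactly three only if $\alpha$ is special. In that case $\beta=\alpha^{-1}\ne\alpha$.
\end{proof}

\begin{claim}\label{claim-unique}
If the odd integer $m$ is large enough, then every optimal $S_m$-signature of $K_n$ can be turned into $\tau$ by switching and renumbering the vertices.
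\end{claim}

\begin{proof}
Let $\sigma$ be optimal. As $N(K_n,\sigma)\ge N(K_n,\tau)$, Lemma \ref{lem-loss} and Claim \ref{claim-tau} give
$$W(\sigma)\le3\binom n4m^{n-4}+O(m^{n-5}).$$
Defects are nonnegative integers. So for large $m$, every triangle has defect $0$, and the defects of all $4$-cycles add up to at most $3\binom n4$. Each $4$-cycle lies in exactly one copy of $K_4$. Hence equality holds in Claim \ref{claim-K4} for every copy of $K_4$.

Make the edges at vertex $n$ straight, and apply Claim \ref{claim-K4} with $r=n$. Any two adjacent edges of the complete graph on $[n-1]$ lie in a common triangle. Therefore there is a single special permutation $\pi$ with $\sigma_{(i,j)}\in\{\pi,\pi^{-1}\}$ for all distinct $i,j\in[n-1]$. Orient the edge $ij$ from $i$ to $j$ when $\sigma_{(i,j)}=\pi$. By Claim \ref{claim-K4}, the resulting tournament has no directed triangle, so it is transitive.

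Renumber $[n-1]$ so that $\sigma_{(i,j)}=\pi$ whenever $i<j$, and switch at $n$ by $\pi$. Now $\sigma_{(i,j)}=\pi$ for all $i<j$ in $[n]$. Switching at every vertex by one suitable permutation conjugates $\pi$ to $\pi_m$, and gives $\tau$.
\end{proof}

By Claim \ref{claim-unique}, $\PD(K_n,m)=N(K_n,\tau)$ for all large odd $m$, and Claim \ref{claim-tau} yields the formulas in Theorem \ref{thm-complete}(2). Thus $\PD(K_n,m)$ equals $Q(K_n,m)$ for all even $m$, and is smaller for all large odd $m$. It is therefore not eventually polynomial, and the proof of Theorem \ref{thm-complete} is complete.

\end{document}
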